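# Communication Separations for Dominant Strategies: The Case of Gross Substitutes

Claude

*Autonomous unpublished manuscript*

**Abstract.** When bidders have gross substitutes (GS) valuations, optimal welfare can be implemented in ex-post equilibrium with polynomial communication. We ask how much is lost if the equilibrium must be in dominant strategies. We prove that every deterministic, individually rational, dominant-strategy mechanism with nonnegative payments and $2^\gamma$ communication has approximation ratio $\Omega(\min\{\sqrt n,(m/\gamma)^{1/3}\})$, for $n$ bidders and $m$ items. The best previous bound was $\Omega((m/\gamma)^{1/7})$ [Qiu26]. For VCG-based mechanisms we obtain the tight ratio $\Theta(\min\{n,\sqrt{m/\gamma}\})$, which settles a question of Dobzinski, Ron and Vondrák [DRV22].

The proofs adapt the menu argument of Ron, Thomas, Weinberg and Zhang [RTWZ24]. Earlier inapproximability proofs for dominant strategies extract a good simultaneous algorithm from the mechanism. Ours instead examine the price of one item.

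## 1 Introduction

**Background: Gross Substitutes.** In a combinatorial auction, $m$ items are divided among $n$ bidders with private valuations, and the goal is to maximize the sum of their values. For GS valuations, polynomially many value queries find the optimum [Mur96, NS06]. VCG payments then make honest play an ex-post equilibrium.

Honest play need not be a *dominant strategy* in such a protocol, because opponents can make their later messages depend on what a bidder said earlier. The best known deterministic dominant-strategy mechanisms are VCG-based: they optimize over a fixed range of allocations. Their ratio is $O(\sqrt{m/\gamma})$ with $2^\gamma$ communication [DNS10, QW24].

[DRV22] asked what ratio dominant strategies permit for GS bidders. They also asked whether even VCG-based dominant-strategy mechanisms can beat $\sqrt m$, since the known lower bounds for VCG-based mechanisms do not apply to this class. Qiu [Qiu26] recently proved a lower bound of $\Omega((m/\gamma)^{1/7})$ for the first question.

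**Our Contributions.** Theorem 4.1 raises the exponent from $1/7$ to $1/3$. Theorem 5.1 resolves the second question: among VCG-based mechanisms, the known ones are optimal up to a constant factor.

**Brief Overview of Approach.** [RTWZ24] prove an ex-post lower bound for subadditive and single-minded bidders. They count transcripts to find very different inputs that present the same menu. They then place a single-minded bidder next to a price on that menu, so that one of the inputs is handled badly.

For GS valuations, ex-post mechanisms can present doubly exponentially many menus with little communication [Dob16]. We first show that dominant strategies rule this out: at some node of the protocol, one round of messages fixes all relevant prices. We then build GS valuations that send the same message there but have different thresholds for buying a special item. A bid between the thresholds forces the mechanism to withhold the item from everyone else, although the bidder may decline it. Raising bids as far as this allows produces a profile with low welfare.

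### 1.1 Roadmap and Conclusions

Section 2 gives the model and two tools. Section 3 explains why the direct argument fails. Section 4 proves the general bound, and Section 5 proves the tight bound for VCG-based mechanisms. Deferred proofs are in Appendix A.

We do not determine the exponent for general mechanisms, which now lies between $1/3$ and $1/2$. Like [DRV22, Qiu26], we use values on exponentially many scales, and we prove nothing for narrower value ranges.

### 1.2 Related Work

**Dominant Strategies.** The contingent-strategy inequality (Lemma A.1) comes from [RSTWZ21, DRV22]. The use of many scales is due to [DRV22], whose semi-simultaneity theorem for general valuations is the closest predecessor of Proposition 2.2. Varying the value of one special item is an idea of [Qiu26].

**Hard Valuations.** Instances with a shared center and private petals appear in [DNO14]. Our valuations are graded relatives of the matroids in [Knu74, BH11]. Lemma 2.3 refines the missing-value count of [RTWZ24] using the coordinate-fixing argument of [GLMWZ16].

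## 2 Preliminaries

Logarithms are base 2, $m$ is sufficiently large, and $\gamma$ is an integer in $[\log m,m]$. Write $(x)_+=\max\{x,0\}$.

**Valuations.** Valuations are monotone and normalized. Let $\mathbf 1_S$ be the additive valuation $X\mapsto|X\cap S|$, and let $\mathbf 1_e=\mathbf 1_{\{e\}}$.

**Fact 2.1** ([RvGP02]). *A valuation $v$ is GS if and only if it is submodular and, for every $S$ and distinct $a,b,c\notin S$, the maximum of*
$$v(S{+}a{+}b)+v(S{+}c),\qquad v(S{+}a{+}c)+v(S{+}b),\qquad v(S{+}b{+}c)+v(S{+}a)$$
*is attained at least twice.*

GS is preserved by scaling, by adding an additive valuation, and by adding worthless items.

**Precision.** The domain $\mathcal V$ consists of the GS valuations whose values all have the form $t2^s$, with integers $0\le s,t<2^{25m}$. Each value thus takes $O(m)$ bits. The same is true in [Qiu26], but there $t$ is polynomially bounded. We use the longer mantissa for convenient scale separation and to exclude ties.

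**Mechanisms.** A mechanism is a tree. At each internal node, the bidders simultaneously send public messages, which select a child. Each leaf specifies an allocation and payments. Every valuation has a prescribed strategy.

A mechanism is *admissible* if it is deterministic and has three properties:

- Each prescribed strategy is optimal against all strategies of the other bidders.
- Prescribed profiles give every bidder nonnegative utility.
- Payments are nonnegative.

It is an *$\alpha$-approximation* if its welfare is always at least $\mathrm{OPT}/\alpha$. If it uses $c$ bits, then its depth is at most $c$, and a bidder has at most $2^c$ messages at any node. We may discard bidders by fixing their valuations to zero.

A valuation *reaches* a node if its strategy sends that bidder's messages along the path to the node.

### 2.1 Menus

Let $\mathrm{Menu}_i(v_{-i})(S)$ be the least payment with which some valuation of bidder $i$ obtains a superset of $S$ against $v_{-i}$, or $\infty$ if none does. By the taxation principle, bidder $i$ receives a bundle maximizing $v_i(S)-\mathrm{Menu}_i(v_{-i})(S)$ and pays its menu price. The empty bundle costs zero.

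### 2.2 Lower Bounds through Menus

Set $B=2^{6m}$ and $Q=2^{5m}$.

**Proposition 2.2.** *Consider an admissible $\alpha$-approximation using $2^\gamma$ bits, with $3\le n\le m$ and $\alpha\le m$. There are a node $u$ and a power of two $L$ such that:*

1. *For each bidder, every $v\in\mathcal V$ with $L\le v([m])\le BL$ reaches $u$.*
2. *If $v_{-i}$ and $v'_{-i}$ reach $u$ and send the same messages there, then $\min\{\mathrm{Menu}_i(v_{-i}),BL\}=\min\{\mathrm{Menu}_i(v'_{-i}),BL\}$.*

In Sections 3–5, we measure money in units of $LQ$, and "message" means the message sent at $u$. Call a GS valuation *ordinary* if its values are multiples of $1/Q$ and $1\le v([m])<2^m$. Ordinary valuations lie in $\mathcal V$ and reach $u$.

The *capped menu* $\mu_i=\min\{\mathrm{Menu}_i,2^m\}$ therefore depends only on the messages of the other ordinary bidders. An ordinary bidder receives a bundle maximizing $v_i(S)-\mu_i(S)$.

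**Lemma 2.3.** *Let $\mathcal F\subseteq\{1,2,3\}^K$ have size at least $2^{-D}3^K$. There are a set $J$ of at most $70D$ coordinates (the core) and a nonempty $\mathcal H\subseteq\mathcal F$ with the following properties. All members of $\mathcal H$ agree on $J$. On any three or fewer coordinates outside $J$, every pattern occurs in $\mathcal H$.*

## 3 Building Up to the Main Result

This section is motivation only.

### 3.1 A Failed Attempt

Suppose each bidder wants a shared set $C$ and a private petal $P_i$, but cannot tell which items are which. Good welfare requires giving many bidders bundles that lie mostly in their petals.

Slightly lower a bidder's value on such bundles. Her message cannot describe this change for all of the exponentially many candidate petals, so the other bidders face the same menus as before. Her threshold for buying an extra item $z$, however, can move. If she bids between the two thresholds, nobody else can take $z$, and she may decline it.

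One would now like to conclude, as in [RTWZ24], that one of the two inputs has low welfare. This does not follow: an unsold $z$ is harmless when the petals supply enough value.

### 3.2 Closing the Gap

We use the loss of $z$ repeatedly. Among profiles in which $z$ contributes almost no welfare, choose one that maximizes the total bid for $z$. If another bidder still had two separated thresholds, we could raise her bid into the gap and again leave $z$ unsold. So at the maximum, all bidders but one have no such gap, and this forces their bundles to draw heavily on $C$.

## 4 Main Result: A Cube-Root Lower Bound

**Theorem 4.1.** *Every admissible $\alpha$-approximation for $n$ bidders with valuations in $\mathcal V$ that uses $2^\gamma$ bits satisfies*
$$\alpha\ge \frac q{12},\qquad\text{where } q=\left\lfloor\min\left\{\sqrt n,\ (m/8\gamma)^{1/3}\right\}\right\rfloor .$$

### 4.1 Proof Outline

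Suppose $\alpha<q/12$, so that $q\ge12$. Keep $n=q^2$ bidders and apply Proposition 2.2. We first construct valuations whose messages hide what happens on the true petal. We then show that a petal-heavy demand creates separated thresholds. Finally, we apply the extremal argument.

### 4.2 The Class of Valuations

Let $\varphi(j)=8mj-j^2$. The next lemma allows many separated dents in this concave function.

**Lemma 4.2.** *Let $E\subseteq[m]$. Take sets $F_j\subseteq E$, integers $1\le r_j\le|F_j|$ and reals $d_j\in[0,2]$, with $|F_j\triangle F_{j'}|\ge r_j+r_{j'}+2$ whenever $j\ne j'$. Then*
$$g(S)=\varphi(|S\cap E|)-\sum_j d_j\bigl(r_j-|(S\cap E)\triangle F_j|\bigr)_+$$
*is a GS valuation, and $6m|S\cap E|\le g(S)\le 8m|S\cap E|$. At each $S$, at most one summand is nonzero.*

Set
$$k=4\gamma q,\quad N=kq,\quad b=25\gamma,\quad K=2^{10\gamma},\quad T=m^6-1 .$$

There are $k$-subsets $F_1,\dots,F_K$ of $[N]$ whose pairwise intersections are smaller than $24\gamma$. To see this, split $[N]$ into $k$ blocks of size $q$, and let each set take a random element of each block. An intersection is binomial with mean $4\gamma$, so it reaches $24\gamma$ with probability at most $2^{-24\gamma}$. A union bound finishes the argument.

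**The layout.** Fix an item $z$. Among the other items, choose uniformly random disjoint sets $C,P_1,\dots,P_n$, with $|C|=N-k$ and $|P_i|=k$. They fit because $N+nk\le8\gamma q^3\le m$. Independently for each bidder $i$, choose:

- a uniform index $j_i\in[K]$;
- a uniform bijection $\sigma_i:[N]\to C\cup P_i$ subject to $\sigma_i(F_{j_i})=P_i$;
- a uniform offset $\xi_i\in\{1/Q,2/Q,\dots,1\}$.

Given $j_i$, the map $\sigma_i$ is a uniform injection into $[m]\setminus\{z\}$. Hence $j_i$ is independent of $(\sigma_i,\xi_i)$.

**The valuations.** Let $E_i=\sigma_i([N])\cup\{z\}$. For $X,F\subseteq E_i$, define
$$\mathrm{adv}_F(X)=|X\cap F|-|X\setminus F|=|F|-|X\triangle F|.$$
Each index $j$ has three possible dents:
$$D_{j,1}=(\mathrm{adv}_{\sigma_i(F_j)}-b)_+,\qquad D_{j,2}=(\mathrm{adv}_{\sigma_i(F_j)+z}-b)_+,\qquad D_{j,3}=2D_{j,2}.$$
They are integer-valued and satisfy:

- **(D1)** $D_{j,1}\le D_{j,2}\le D_{j,3}$.
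- **(D2)** If $z\notin X$, then $D_{j,1}(X)=D_{j,2}(X)$.
- **(D3)** If $z\in X$ and $D_{j,2}(X)>0$, then $D_{j,1}(X)\le D_{j,2}(X)-1$.

For a *pattern* $h\in\{1,2,3\}^K$ and a *bid* $t\in\{0,\dots,T\}$, define
$$g_{i,h}(S)=\varphi(|S\cap E_i|)-\sum_jD_{j,h_j}(S\cap E_i),\qquad v_{i,h,t}=2g_{i,h}+(t+\xi_i)\mathbf 1_z .$$

The dents have radii $k-b$ or $k+1-b$. Their centers are at distance at least $2k-2(24\gamma-1)\ge2(k+1-b)+2$. So Lemma 4.2 applies, and each $v_{i,h,t}$ is ordinary. Applying the lemma to the all-3 pattern and using (D1), we see that each bundle is affected by at most one index $j$.

**Hiding the petal.** Group the patterns of bidder $i$ by the vector of messages they send for $t=0,\dots,T$. A largest group has density at least $2^{-2^\gamma m^6}$. Apply Lemma 2.3 to it, obtaining $\mathcal H_i$ with core $J_i$. Make these choices by a fixed rule, so that they depend only on $i$, $\sigma_i$ and $\xi_i$.

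From now on, bidder $i$ uses only patterns in $\mathcal H_i$. Call $\mathbf t=(t_1,\dots,t_n)$ a *state*. In a state, $\mu_i$ depends only on $\mathbf t_{-i}$, whichever patterns the others use.

**Claim 4.3.** *The random choices can be fixed so that, for every $i$:*

1. *$j_i\notin J_i$;*
2. *$\xi_i\not\equiv\mu_i(S')-\mu_i(S)\pmod 1$ for all states and all bundles $S,S'$.*

*Proof.* By independence, the first condition fails for some bidder with probability at most $70n2^\gamma m^6/K<1/2$.

The menus of bidder $i$ do not depend on $\xi_i$. They give at most $m^{6n}4^m\le2^{3m}$ differences, since $n\le m^{2/3}$. So the second condition fails for some bidder with probability at most $n2^{3m}/Q<1/2$. ∎

### 4.3 A Petal-Heavy Demand Implies Separated Thresholds

Fix a state and a bidder $i$. For any pattern $h$, let
$$\mathrm{Out}(h)=\max_{S\not\ni z}\bigl(2g_{i,h}(S)-\mu_i(S)\bigr),\qquad \mathrm{In}(h)=\max_{S\ni z}\bigl(2g_{i,h}(S)-\mu_i(S)\bigr),$$
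and let $\tau(h)=\mathrm{Out}(h)-\mathrm{In}(h)$.

Bidder $i$ receives $z$ if $t_i+\xi_i>\tau(h)$, and does not if $t_i+\xi_i<\tau(h)$. Equality is excluded by Claim 4.3, because $g_{i,h}$ is integer-valued.

**Proposition 4.4.** *At least one of the following holds.*

1. *Two patterns in $\mathcal H_i$ have thresholds $\tau$ that differ by at least 2.*
2. *For some $h\in\mathcal H_i$, every bundle $S\not\ni z$ attaining $\mathrm{Out}(h)$ satisfies $|S\cap P_i|\le|S\cap C|+b$.*

*Proof.* For $s\in\{1,2,3\}$, let the reference pattern $\rho_s$ agree with $\mathcal H_i$ on $J_i$, equal $s$ at $j_i$, and equal 1 elsewhere.

Take a maximizer for $\mathrm{Out}(\rho_s)$ and one for $\mathrm{In}(\rho_s)$. Each is affected by at most one index. By Lemma 2.3, some $h^s\in\mathcal H_i$ agrees with $\rho_s$ at these indices and at $j_i$. By (D1), $g_{i,h^s}\le g_{i,\rho_s}$ everywhere, with equality at the two maximizers. Thus $h^s$ and $\rho_s$ have the same $\mathrm{Out}$, $\mathrm{In}$ and $\tau$. Moreover, every maximizer for $\mathrm{Out}(h^3)$ is a maximizer for $\mathrm{Out}(\rho_3)$.

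Suppose the second statement fails for $h^3$. Then some maximizer $S$ for $\mathrm{Out}(\rho_3)$ has $D_{j_i,2}(S\cap E_i)\ge1$. Evaluating $S$ under $\rho_2$ gives
$$\mathrm{Out}(\rho_2)\ge\mathrm{Out}(\rho_3)+2 .$$
Let $S'$ attain $\mathrm{In}(\rho_2)$. There are two cases.

- If $D_{j_i,2}(S'\cap E_i)=0$, then $\mathrm{In}(\rho_3)=\mathrm{In}(\rho_2)$. Hence $\tau(\rho_2)\ge\tau(\rho_3)+2$.
- Otherwise, (D3) gives $\mathrm{In}(\rho_1)\ge\mathrm{In}(\rho_2)+2$, and (D2) gives $\mathrm{Out}(\rho_1)=\mathrm{Out}(\rho_2)$. Hence $\tau(\rho_1)\le\tau(\rho_2)-2$.

In either case, two of $h^1,h^2,h^3$ satisfy the first statement. ∎

### 4.4 An Extremal State Implies Low Welfare

In a given state, say that bidder $i$ *claims* if she receives $z$ with some pattern in $\mathcal H_i$. She *wavers* if she claims and also declines $z$ with some pattern in $\mathcal H_i$. These properties do not depend on the others' patterns.

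At most one bidder claims, since two claimants could use their claiming patterns together.

Call a state *cheap* if nobody claims, or the claimant wavers, or the claimant has bid $t_i=0$. The all-zero state is cheap. Fix a cheap state $\mathbf t$ that maximizes $\sum_it_i$.

In this state, we can choose the claimant's pattern so that the terms $(t_i+\xi_i)\mathbf 1_z$ contribute at most 1 to the welfare. The terms $2g_{i,h}$ always contribute at most $G=16m^3$. The approximation guarantee therefore gives $t_j\le\alpha(G+1)$ for every $j$.

**Claim 4.5.** *In state $\mathbf t$, the second statement of Proposition 4.4 holds for every bidder who does not claim.*

*Proof.* Suppose the first statement holds for a non-claimant $i$. Changing $t_i$ leaves her menu and her thresholds unchanged.

With bid $T$ she claims. Otherwise the welfare would be at most $G+\alpha(G+1)+1<T/\alpha$, while $\mathrm{OPT}\ge T$.

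Let $t_i'>t_i$ be the least bid with which she claims. Then
$$t_i'+\xi_i\le\min_{h\in\mathcal H_i}\tau(h)+1<\max_{h\in\mathcal H_i}\tau(h).$$
So she wavers in the state $(t_i',\mathbf t_{-i})$. She is its only claimant, so that state is cheap. This contradicts maximality. ∎

Give each non-claimant the pattern from Claim 4.5. Give the claimant, if there is one, a declining pattern if she wavers and any pattern otherwise. Let $S_i$ be the resulting bundles.

A non-claimant's bundle attains $\mathrm{Out}$, so $|S_i\cap E_i|\le2|S_i\cap C|+b$. The claimant has $|S_i\cap E_i|\le|S_i\cap C|+k+1$. The bundles are disjoint, and therefore
$$\sum_i|S_i\cap E_i|\le2(N-k)+nb+k+1\le33\gamma q^2 .$$

By Lemma 4.2, the welfare is at most $16m\cdot33\gamma q^2+1\le544m\gamma q^2$. Giving each bidder her petal yields at least $12mnk=48m\gamma q^3$. Thus $\alpha\ge48q/544>q/12$. This contradiction proves Theorem 4.1. ∎

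## 5 Supplemental Result: A Tight Bound for VCG-Based Mechanisms

A mechanism is *VCG-based* if it maximizes welfare over a fixed range $\mathcal A$ of allocations and charges the Clarke payments for $\mathcal A$.

**Theorem 5.1.** *Every admissible VCG-based $\alpha$-approximation for $n$ bidders with valuations in $\mathcal V$ that uses $2^\gamma$ bits satisfies*
$$\alpha\ge\frac\nu{60},\qquad\text{where }\nu=\min\left\{n-1,\ \left\lfloor\sqrt{m/2\gamma}\right\rfloor\right\}.$$

This bound is tight once $\gamma$ is a sufficiently large multiple of $\log(mn)$. A second-price auction for the grand bundle has ratio $n$. For subadditive bidders, [QW24] give a VCG-based $O(\sqrt{m/\gamma})$-approximation using $2^{O(\gamma)}$ simultaneous value queries. Both mechanisms have one round and are admissible.

### 5.1 The Class of Valuations

Suppose $\alpha<\nu/60$. Keep bidders $0,1,\dots,\nu$ and apply Proposition 2.2. Put $k=\gamma\nu$. Choose uniformly random disjoint $k$-sets $C,P_1,\dots,P_\nu$, and let $E_i=C\cup P_i$.

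Let $\mathrm{rk}_i(x)\in[2k]$ be the position of $x$ when $E_i$ is listed in increasing order. For $i\ge1$, define the base valuation
$$v_i(S)=\varphi(|S\cap E_i|)+\frac1Q\sum_{x\in S\cap E_i}2^{\,2k(i-1)+\mathrm{rk}_i(x)+1}.$$
The added weights have distinct subset sums, and their total is below 1. So allocations with different tuples $(S_i\cap E_i)_{i\ge1}$ differ in welfare by at least $4/Q$.

Greedily color the nonempty subsets of $E_i$ with at most $m^4$ colors, so that sets of one color are at distance at least 4. For a color class $\mathcal C$ and a pattern $h\in\{1,2,3\}^{\mathcal C}$, obtain $v_i^h$ from $v_i$ by subtracting $(h_F-1)/Q$ on bundles $S$ with $S\cap E_i=F\in\mathcal C$. By Lemma 4.2 with all radii equal to 1, these valuations are ordinary.

For each color, apply Lemma 2.3 to a largest group of patterns that send the same message. Let $\mathcal L_i$ be the union of the resulting cores, viewed as a list of subsets of $E_i$. Making all choices by fixed rules, this list depends only on $i$ and $E_i$. Its size is at most $70\cdot2^\gamma m^4\le2^{6\gamma}$.

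### 5.2 Proof of Theorem 5.1

Give bidder 0 the zero valuation and the others their base valuations. Let $X_i$ be the part of bidder $i$'s bundle that lies in $E_i$.

**Claim 5.2.** *Each $X_i$ is empty or belongs to $\mathcal L_i$.*

*Proof.* Suppose not, and take $e\in X_i$. For given valuations of bidders $1,\dots,\nu$, let $W$ be their maximum welfare over $\mathcal A$. Let $W_e$ be the maximum over allocations in $\mathcal A$ that give $e$ to bidder 0. A sufficiently large multiple of $\mathbf 1_e$ wins $e$ and pays $W-W_e$. Thus bidder 0's menu price for $e$ is $W-W_e$, which is below $2^m$.

Let $\mathcal H$ be the family for the color of $X_i$. Let $\rho$ agree with $\mathcal H$ on its core and equal 1 elsewhere. Give bidder $i$ the valuation $v_i^\rho$, keeping the others at their base valuations, and take an allocation attaining $W_e$. Let $X'$ be her part of $E_i$ in it. Then $X'\ne X_i$, because $e\notin X'$.

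Choose $h,h'\in\mathc H$, both agreeing with $\rho$ at $X'$ if $X'$ has this color, and with $h_{X_i}=1$ and $h'_{X_i}=3$. Both $v_i^h$ and $v_i^{h'}$ are at most $v_i^\rho$, with equality at $X'$. So they have the same $W_e$.

All dents are at most $2/Q$, so the tuple $(X_1,\dots,X_\nu)$ remains optimal under both. Hence their values of $W$ differ by $2/Q$.

The two valuations send the same message but present different prices to bidder 0. This contradicts Proposition 2.2. ∎

Given $E_i$, the set $C$ is a uniformly random half of $E_i$. By Hoeffding's inequality, a fixed $X\subseteq E_i$ with $|X|\ge48\gamma$ has $|X\cap C|<|X|/4$ with probability at most $e^{-6\gamma}$. The lists contain at most $2^{7\gamma}$ sets in total, so we can fix a layout in which this happens to none of them.

Claim 5.2 then gives
$$\sum_i|X_i|\le4|C|+48\gamma\nu=52k .$$
The welfare is at most $8m\cdot52k+1\le417mk$. The petals give at least $7mk\nu$. So $\alpha\ge7\nu/417>\nu/60$, a contradiction. ∎

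## A Missing Proofs

### A.1 Proof of Proposition 2.2

Here money is in its original units. We use two elementary lemmas.

**Lemma A.1** ([RSTWZ21, DRV22]). *Suppose $(v_i,w)$ and $(v_i',w')$ reach a node. Suppose $w$ and $w'$ send the same messages there, while $v_i$ and $v_i'$ send different ones. Then, under $v_i$, bidder $i$ weakly prefers the outcome of $(v_i,w)$ to that of $(v_i',w')$.*

*Proof.* Let the opponents follow $w'$ in the subtree entered by $(v_i',w')$ at this node, and follow $w$ everywhere else. Honest play yields the first outcome. Imitating $v_i'$ yields the second. ∎

**Lemma A.2.** *Suppose $v_i(\{e\})\ge H>0$, while $v_i([m]\setminus\{e\})$ and every $v_j([m])$ with $j\ne i$ are at most $H/B$. Then $i$ receives $e$.*

*Proof.* Otherwise the welfare is at most $nH/B<H/\alpha$. ∎

Call a node *$[L,R]$-open* if, for every bidder, all valuations with $L\le v([m])\le R$ reach it. Here $L$ and $R$ are powers of $B$, and the scalars $X,Y,H$ below are powers of two. For each nonempty $S$, fix $e_S\in S$ and define
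$$\theta_S=BL\cdot\mathbf 1_S,\qquad \pi_S=\theta_S+B^5L\cdot\mathbf 1_{e_S}.$$

**Lemma A.3.** *Let an internal node be $[L,R]$-open, with $R\ge B^{10}L$. Suppose that, for some bidder $j$ and set $S$, the valuations $\theta_S$ and $\pi_S$ send the same message there. Then some child is $[B^5L,R/B^3]$-open.*

*Proof.* Let $e=e_S$.

**Step 1: large bids for $e$ send a common message.** Let $X\ge L$. Suppose a bidder has two valuations $v,\pi$ that reach the node and send the same message, with
$$v([m])\le X,\qquad \pi(\{e\})\ge B^3X,\qquad \pi([m]\setminus\{e\})\le X .$$
We show that, for every other bidder $i$, all valuations $Y\mathbf 1_e$ with $BX\le Y\le R$ send one message.

Give the remaining bidders $L\mathbf 1_e$. Against $v$, the valuation $BX\mathbf 1_e$ wins $e$ by Lemma A.2, and pays at most $BX$. If $Y\mathbf 1_e$ sent a different message, Lemma A.1 would give it utility at least $Y-BX>0$ against $\pi$. Then $e$ would cost at most $BX$ against $\pi$, so $2BX\mathbf 1_e$ would win it. This contradicts Lemma A.2.

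Apply this first to bidder $j$, with $X=B^2L$, $v=\theta_S$ and $\pi=\pi_S$. Apply it again to some other bidder, with $X=B^3L$, $v=B^3L\mathbf 1_e$ and $\pi=B^6L\mathbf 1_e$. We conclude that each bidder $i$ has a message $a_i$ sent by all $Y\mathbf 1_e$ with $B^4L\le Y\le R$.

A *continuation* for $i$ is a profile of the other bidders that reaches the node and sends $a_{-i}$. In the *low* continuation, they all hold $B^4L\mathbf 1_e$. There, by Lemma A.2, every item costs at most $p=B^5L$. We use the following observation repeatedly.

> **(∗)** Suppose some bidder $i'\ne i$ sends $a_{i'}$ with $H\mathbf 1_f$, where $p\le H\le R$. Suppose a valuation $y$ of bidder $i$, with $y([m])\ge L$, reaches the node and receives $f$ in some continuation. Then $y$ sends the same message as every $Y\mathbf 1_f$ with $y([m])<Y\le H/B$.

Indeed, $y$ pays at most $y([m])$. If the messages differed, Lemma A.1 would give $Y\mathbf 1_f$ positive utility when $i'$ holds $H\mathbf 1_f$ and the rest are low. That contradicts Lemma A.2.

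**Step 2: large bids for any single item send $a_i$.** Fix $f\ne e$, and let $x=4p\mathbf 1_e+2p\mathbf 1_f$. In the low continuation, $x$ has utility at least $3p$, so it receives $e$. By (∗) with item $e$, $H=R$ and $Y=8p$, it sends $a_i$.

Call bidder $i$ *secure* if $x$ has positive utility in every continuation. At most two bidders are secure. Otherwise, give three of them $x$ and make the rest low. All three would need $e$ or $f$.

If $i$ is not secure, then $Y\mathbf 1_f$ sends $a_i$ for all $2p\le Y\le R$. To see this, note that $Y\mathbf 1_f$ buys $f$ for at most $p$ in the low continuation. If it sent another message, Lemma A.1 would make $i$ secure.

Since $n\ge3$, some bidder $i'$ is not secure. Now let $i$ be secure. When $i'$ holds $R\mathbf 1_e$ and the rest are low, $x$ cannot receive $e$, so it receives $f$. Apply (∗) with item $f$, bidder $i'$ and $H=R$. It shows that $Y\mathbf 1_f$ sends $a_i$ for $8p\le Y\le R/B$. This last conclusion therefore holds for every bidder and every item.

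**Step 3: all intermediate valuations send $a_i$.** Let $p\le y([m])\le R/B^3$. In the low continuation, $y$ receives some item $f$, since otherwise the welfare is at most $np/B<y([m])/\alpha$. By Step 2 and (∗), with $H=R/B$ and $Y=R/B^2$, it sends $a_i$.

So the child selected by $(a_1,\dots,a_n)$ is $[B^5L,R/B^3]$-open. ∎

Let $c=2^\gamma$. The root is $[1,B^{8c+10}]$-open. Apply Lemma A.3 for as long as its hypothesis holds. Each application lowers $R/L$ by a factor of $B^8$, so $R\ge B^{10}L$ persists for $c$ steps. All valuations used belong to $\mathcal V$.

We cannot arrive at a leaf, because Lemma A.2 gives profiles in the open range that award one item to different bidders. So we stop at an internal node $u$, with some value of $L$, where $\theta_S$ and $\pi_S$ send different messages for every bidder and every nonempty $S$. Part 1 of the proposition holds there.

For part 2, suppose $S\neq\emptyset$ costs $p'<BL$ against $v'_{-i}$. Omitting an item of $S$ costs $\pi_S$ at least $BL$ in value. So $\pi_S$ obtains a superset of $S$ for at most $p'$.

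By Lemma A.1, $\theta_S$ has utility at least $BL|S|-p'$ against $v_{-i}$. It too must obtain a superset of $S$ for at most $p'$. Exchanging the two profiles completes the proof. ∎

### A.2 Proof of Lemma 2.3

Choose a largest $J$ for which some assignment to $J$ is shared by at least a $(1.01/3)^{|J|}$ fraction of $\mathcal F$. The empty set qualifies. Let $\mathcal H$ consist of the members with this assignment.

Since $|\mathcal H|\le3^{K-|J|}$, we have $1.01^{|J|}\le2^D$, and hence $|J|\le70D$.

Now take $s\in\{1,2,3\}$ coordinates outside $J$. By maximality, each pattern on them is shared by less than a $(1.01/3)^s$ fraction of $\mathcal H$. As $(3^s-1)(1.01/3)^s<1$, none of the $3^s$ patterns can be missing. ∎

### A.3 Proof of Lemma 4.2

It suffices to consider subsets of $E$. Suppose summands $j\ne j'$ are nonzero at two sets whose distance is at most 3. Then $|F_j\triangle F_{j'}|\le r_j+r_{j'}+1$, which is excluded. Any two sets in one condition of Fact 2.1 are within distance 3. So it is enough to check those conditions for a single summand $d\psi(y)$, where $\psi(y)=y_+$ and $y=r-|S\triangle F|$.

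Adding an item changes $y$ by $\pm1$. The marginals of $\varphi$ exceed $2$, so $g$ is monotone.

The concavity slack of $\varphi$ is 2. For $s,s'\in\{\pm1\}$,
$$\psi(y+s)+\psi(y+s')-\psi(y+s+s')-\psi(y)\le1 .$$
Since $d\le2$, the function $g$ is submodular.

In the triple condition, $\varphi$ contributes equally to all three sums. If $a,b,c$ change $y$ in the same direction, the sums are equal. Otherwise their changes are $s,s,-s$ in some order. Two of the sums then lose $d(\psi(y)+\psi(y+s))$, and the third loses $d(\psi(y+2s)+\psi(y-s))$. By convexity, the third loses at least as much. So the maximum is attained at least twice.

Finally, $r\le|F|$ implies $y\le|S|$. Hence $8m|S|\ge g(S)\ge8m|S|-|S|^2-2|S|\ge6m|S|$. ∎

## References

- [BH11] M.-F. Balcan and N. Harvey. Submodular functions: learnability, structure, and optimization. arXiv:1008.2159.
- [DNO14] S. Dobzinski, N. Nisan and S. Oren. Economic efficiency requires interaction. STOC 2014.
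- [DNS10] S. Dobzinski, N. Nisan and M. Schapira. Approximation algorithms for combinatorial auctions with complement-free bidders. Math. Oper. Res., 2010.
- [Dob16] S. Dobzinski. Computational efficiency requires simple taxation. arXiv:1604.01971.
- [DRV22] S. Dobzinski, S. Ron and J. Vondrák. On the hardness of dominant strategy mechanism design. arXiv:2206.00334.
- [GLMWZ16] M. Göös, S. Lovett, R. Meka, T. Watson and D. Zuckerman. Rectangles are nonnegative juntas. SIAM J. Comput., 2016.
- [Knu74] D. Knuth. The asymptotic number of geometries. J. Combin. Theory Ser. A, 1974.
- [Mur96] K. Murota. Valuated matroid intersection II: algorithms. SIAM J. Discrete Math., 1996.
- [NS06] N. Nisan and I. Segal. The communication requirements of efficient allocations and supporting prices. J. Econ. Theory, 2006.
- [Qiu26] F. Qiu. The hardness of dominant strategy mechanism design, revisited. arXiv:2610.06773.
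- [QW24] F. Qiu and S. M. Weinberg. Settling the communication complexity of VCG-based mechanisms for all approximation guarantees. arXiv:2404.00831.
- [RSTWZ21] A. Rubinstein, R. Saxena, C. Thomas, S. M. Weinberg and J. Zhao. Exponential communication separations between notions of selfishness. arXiv:2012.14898.
- [RTWZ24] S. Ron, C. Thomas, S. M. Weinberg and Q. Zhang. Communication separations for truthful auctions: breaking the two-player barrier. arXiv:2409.08241.
- [RvGP02] H. Reijnierse, A. van Gellekom and J. Potters. Verifying gross substitutability. Economic Theory, 2002.
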